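# A coexistence criterion for competing infections in random graphs with infinite-variance degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study competing first-passage percolation on the configuration model with power-law exponent $\tau\in(2,3)$ and continuous passage times. For any two laws whose distribution functions do not cross infinitely often at the bottom of their supports, we give a necessary and sufficient condition for coexistence. Both colours occupy a positive fraction of the vertices with non-vanishing probability *if and only if* the passage times are bounded away from zero and an explicit integral, which compares the two laws, converges. If the integral diverges, the faster colour wins. If it converges and the passage times can be arbitrarily small, there is a single random winner. This proves a conjecture of Baroni, van der Hofstad and Komjáthy on non-explosive passage times of unequal speed, and decides the equal-speed case that they left open. It also shows that a colour can coexist with a stochastically faster one, and that any number of colours can coexist.

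## 1. Introduction

### 1.1. Motivations

Two infections, which we call colours, start from different vertices of a network. Each needs a random time to cross an edge, and a vertex keeps the first colour that reaches it. The basic question is whether both colours can end up with a positive fraction of the network.

On the configuration model with infinite-variance degrees, the answer is known in two situations. If the passage times make the local branching process explode, a randomly selected colour takes almost everything [7, 11]. If they are deterministic, the faster colour wins [5], while equal speeds allow coexistence when ties are broken at random [13]. As noted in [11], this last case was the only one in which coexistence had been proved.

Baroni, van der Hofstad and Komjáthy [5, Section 1.2, Conjecture C] conjectured that the faster colour wins whenever the passage times are non-explosive and differ in law by a factor $\lambda\neq1$. They left the outcome for $\lambda=1$ open. Passage times bounded away from zero, and non-explosive ones that can be arbitrarily small, appear again as Problems C and D in [13]. We answer these coexistence questions for continuous laws, as part of a general criterion.

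### 1.2. Notation and organization

We write
$$\alpha=\tau-2,\qquad \ell=|\log\alpha|,\qquad \kappa=\frac1{1+\alpha},\qquad N=\log n .$$
Thus $\kappa>1/2$ and $1-\kappa=\alpha\kappa$. The degree of a vertex $v$ is $d_v$, its *height* is $h(v)=\log d_v$, and $L=\sum_v d_v$. Paths are self-avoiding. The letters $c,C$ denote positive constants that do not depend on $n$ and may change between occurrences. We abbreviate "with probability tending to one as $n\to\infty$" to w.h.p.

The model is defined in Section 1.3 and the results follow in Section 1.4. Sections 1.5 and 1.6 explain the proofs and their relation to earlier work.

### 1.3. The model

The degrees of the $n$ vertices are i.i.d. copies of an integer random variable $D$ such that
$$\mathbb P(D\ge2)=1,\qquad c\,x^{-(\tau-1)}\le \mathbb P(D>x)\le C\,x^{-(\tau-1)}\quad(x\ge1),\tag{1.1}$$
with $\tau\in(2,3)$. One half-edge is added if the total is odd, and the half-edges are matched uniformly at random. Under (1.1), the largest component contains $n-o(n)$ vertices w.h.p. [14].

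There are $k$ colours, with $k=2$ unless stated otherwise. Each edge $e$ carries weights $(Y_1(e),\dots,Y_k(e))$. These vectors are i.i.d. over the edges, and $Y_i(e)\ge0$ has a *continuous* distribution function $F_i$. At time $0$, distinct uniformly chosen vertices $u_1,\dots,u_k$ receive the colours $1,\dots,k$. A vertex that receives colour $i$ at time $t$ offers it along each incident edge $e$ at time $t+Y_i(e)$. The offer succeeds if the other endpoint is still uncoloured. Ties have probability zero. Let $\mathcal C_i$ be the final set of vertices of colour $i$.

**Definition 1.1 (Coexistence).** The colours *coexist* if, for some $\varepsilon>0$,
$$\liminf_{n\to\infty}\mathbb P\big(\min_i|\mathcal C_i|\ge\varepsilon n\big)>0 .$$

Put $a_i=\inf\operatorname{supp}F_i$ and $q_i(z)=F_i^{-1}(e^{-z})$ for $z>0$, where $F^{-1}(y)=\inf\{t:F(t)\ge y\}$. The function $q_i$ is positive and decreases to $a_i$. We may write $Y_i(e)=q_i(Z_i(e))$ with $Z_i(e)$ standard exponential. Our criterion uses the functions
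$$\Phi_i(x)=\inf_{0<\theta<1-\alpha}\frac{q_i(\theta x)}{|\log(\alpha+\theta)|},\qquad m_i(x)=\int_1^x\Phi_i(y)\,\frac{dy}y .\tag{1.2}$$
Informally, $m_i(x)$ is the time that colour $i$ needs to climb to height $x$.

### 1.4. Results

Call $F_1$ and $F_2$ *comparable* if, for some $\varepsilon>0$, one of them is at least the other throughout $[0,\min(a_1,a_2)+\varepsilon]$. This covers all stochastically ordered pairs and all pairs with $a_1\ne a_2$.

**Theorem 1.2 (Coexistence criterion).** *Let $F_1,F_2$ be comparable. Then*
$$I=\int_1^\infty\big(\Phi_2(x)-\Phi_1(x)\big)\frac{dx}x$$
*exists in $[-\infty,\infty]$, and exactly one of the following holds.*

*(a) $|I|<\infty$ and $a_1=a_2>0$. Then the colours coexist.*

*(b) $|I|<\infty$ and $a_1=a_2=0$. Then $\max_i|\mathcal C_i|/n\to1$ in probability, and each colour is the winner with probability bounded away from zero.*

*(c) $|I|=\infty$. Then $|\mathcal C_1|/n\to1$ in probability if $I=+\infty$, and $|\mathcal C_2|/n\to1$ in probability if $I=-\infty$.*

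We deduce this from three results that do not require comparability.

**Theorem 1.3 (Coexistence of $k$ colours).** *Let $k\ge2$ and $a_1=\dots=a_k=a>0$. Suppose that there are real numbers $c_1,\dots,c_k$ and $\delta>0$ such that, for all $i<j$ and all large $x$,*
$$\delta\le \big(c_j-m_j(x)\big)-\big(c_i-m_i(x)\big)\le a-\delta .\tag{1.3}$$
*Then the $k$ colours coexist.*

If all the differences $m_i-m_1$ have finite limits, then (1.3) holds with $c_i=\lim(m_i-m_1)+ia/k$. For two colours, (1.3) says that $\Delta:=m_2-m_1$ is bounded and $\limsup\Delta-\liminf\Delta<a$.

**Theorem 1.4 (Domination).** *(a) If $2\Delta(x)-\sup_{1\le y\le x}\Delta(y)\to\infty$ as $x\to\infty$, then $|\mathcal C_1|/n\to1$ in probability.*

*(b) If $\Delta$ is bounded, then $\liminf_n\mathbb P(|\mathcal C_i|\ge(1-\varepsilon)n)>0$ for every $\varepsilon>0$ and $i=1,2$.*

**Theorem 1.5 (Arbitrarily small weights).** *If $a_1=a_2=0$, then $\min_i|\mathcal C_i|/n\to0$ in probability.*

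We need some properties of the functions in (1.2). Here and below, the index is dropped when only one law is involved. Define
$$R(x)=m(x)-\frac a\ell\log x .$$

**Lemma 1.6.** *(i) $\Phi$ is finite and decreases to $a/\ell$. Hence $R$ is non-decreasing, and $R(Mx)-R(x)\to0$ as $x\to\infty$ for every fixed $M>0$.*

*(ii) $R$ is bounded if and only if $\int_1^\infty(q(x)-a)\,dx/x<\infty$.*

*(iii) If $F_1\ge F_2$ on $[0,\min(a_1,a_2)+\varepsilon]$, then $\Phi_1(x)\le\Phi_2(x)+C/x$ for large $x$.*

*Proof.* Monotonicity is inherited from $q$. Bounding the numerator and denominator in (1.2), and testing $\theta=x^{-1/2}$, gives
$$q(x)/\ell\le\Phi(x)\le q(\sqrt x)/\ell+Cx^{-1/2}$$
for large $x$. This proves (i) and (ii).

In (iii), there is $z_0$ with $q_1\le q_2$ on $[z_0,\infty)$. Given $\theta$, let $\theta'=\max(\theta,z_0/x)$. Then $q_1(\theta'x)\le q_2(\theta x)$ and $|\log(\alpha+\theta')|\ge(1-C/x)|\log(\alpha+\theta)|$. Take the infimum over $\theta$. ∎

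*Proof of Theorem 1.2.* By symmetry, assume the hypothesis of Lemma 1.6(iii). Then $\Delta(x)-C/x$ is eventually non-decreasing. So $I=\lim\Delta$ exists in $(-\infty,\infty]$, and $\sup_{y\le x}\Delta(y)\le\Delta(x)+C$. If $I=\infty$, apply Theorem 1.4(a). Otherwise $a_1=a_2$ by Lemma 1.6(i). Case (a) is then Theorem 1.3. Case (b) follows from Theorems 1.5 and 1.4(b), since w.h.p. the whole giant component is coloured. ∎

A law is called *explosive* if the age-dependent branching process with this lifetime law, and with the size-biased version of $D$ minus one as offspring, has infinitely many births in finite time. Under (1.1), this happens exactly when $\int_1^\infty q(x)\,dx/x<\infty$ [3, 15]. By Lemma 1.6, it therefore happens exactly when $m$ is bounded.

**Corollary 1.7 (Proportional passage times).** *Let $Y_2$ have the law of $\lambda Y_1$.*

*(a) If $\lambda>1$ and $F_1$ is not explosive, then $|\mathcal C_1|/n\to1$ in probability.*

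*(b) If $\lambda=1$, then the colours coexist if and only if $a_1>0$.*

*Proof.* The laws are comparable and $\Delta=(\lambda-1)m_1$. ∎

Part (a) is the conjecture of [5], and part (b) decides the case left open there.

**Remark 1.8 (Slower colours can coexist).** Let $Y_i=1+X_i$, with $X_i$ exponential of an arbitrary rate $\lambda_i$. Each $R_i$ is bounded, so any number of such colours coexist, however different their rates. A common minimal weight is not sufficient, though. If instead $\mathbb P(X_2\le t)=\exp(-e^{1/t})$ for small $t$, then $R_2$ is unbounded, and colour 2 loses against colour 1 w.h.p.

We do not determine the size of the losing colour. Nor do we classify all pairs with $a_1=a_2>0$ that cross infinitely often.

**Open Problem 1.9.** Let $a_1=a_2=a>0$ and $\limsup\Delta-\liminf\Delta>a$. Does $\min_i|\mathcal C_i|/n$ tend to zero in probability?

### 1.5. Overview of the proof

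#### 1.5.1. Alternating bands of degrees

Suppose for a moment that every weight equals $a$. Let colour 1 reach a vertex of degree $n^{s_1}$ at time $T$. Let colour 2 reach a vertex of slightly larger degree $n^{s_2}$ at time $T+a/2$.

At time $T+a$, colour 1 takes the uncoloured vertices of degree above $n^{1-s_1}$. At time $T+3a/2$, colour 2 takes those of degree between $n^{1-s_2}$ and $n^{1-s_1}$. Colour 1 then takes the band down to $n^{\alpha(1-s_1)}$, and so on. The colours take alternate bands, without any ties, until the degrees are bounded and each band contains a positive fraction of the graph.

With random weights, this alternation must survive order $\log\log n$ steps. We therefore need the *total* error in the travel times to be smaller than a prescribed constant. The lower bound comes from a truncated first moment. The upper bound comes from keeping only edges whose weight is below a degree-dependent threshold. Both lead to the function $m$.

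#### 1.5.2. Arbitrarily small weights

When $a_1=a_2=0$, we show that two successful colours must pass certain size thresholds at almost the same time. Raising the weights around one source separates these times. By continuity of the weights, a near-tie is therefore unlikely.

### 1.6. Discussion and related problems

Competing first-passage percolation was introduced on $\mathbb Z^d$ by Häggström and Pemantle [9]. For exponential weights on random regular graphs [4], and on configuration models with finite-variance degrees [2], the colours coexist exactly when their rates agree. Remark 1.8 and Corollary 1.7(b) show that equal speed is neither necessary nor sufficient in our setting.

For $\tau\in(2,3)$, Deijfen and van der Hofstad [7] treated exponential weights, and van der Hofstad [11] treated the explosive setting. They obtain the stronger conclusion that the loser keeps finitely many vertices, and we claim nothing new for explosive laws. The picture of a colour climbing to the hubs and then descending through the degrees comes from the work on deterministic weights [5, 13].

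Layers of doubly exponentially growing degrees are a standard tool for graph distances [12]. Thinning the edges between such layers by degree-dependent weight thresholds is due to Baroni, van der Hofstad and Komjáthy [6], who used it to characterize tightness of distances for weights $1+X$. Adriaans and Komjáthy [1] obtained first-order asymptotics for non-explosive weights. Our lower bound adapts the truncated path counting of Dereich, Mönch and Mörters [8], with a truncation that depends on the weights along the path. The use of a monotone family of coupled systems to exclude coexistence follows an idea of Häggström and Pemantle [10].

**Organization of this paper.** Section 2 contains the lower bounds, and Section 3 constructs paths that match them. Theorems 1.3 and 1.4 are proved in Section 4, and Theorem 1.5 in Section 5.

## 2. Lower bounds on the weight of a path

In this section there is a single weight law. We first record what we use about the degrees.

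**Lemma 2.1.** *There is $x_*$ such that w.h.p., for all $x\ge x_*$,*
$$\sum_{h(v)>x}d_v\le n e^{-\alpha x+\sqrt x},\qquad \sum_{h(v)\le x}d_v^2\le ne^{(1-\alpha)x+\sqrt x},\tag{2.1}$$
*and, for $x_*\le x\le\kappa N-\sqrt N$,*
$$\#\{v:x\le h(v)\le x+\sqrt x\}\ge ne^{-(1+\alpha)x-\sqrt x}.\tag{2.2}$$

*Proof.* By (1.1), the sums in (2.1) have means at most $Cne^{-\alpha x}$ and $Cne^{(1-\alpha)x}$. Consider (2.1) at integer $x$, with $\sqrt x/2$ in place of $\sqrt x$. By Markov's inequality it fails with probability at most $Ce^{-\sqrt x/2}$, which is summable. For each fixed large $x$, the failure probability tends to zero by the law of large numbers. Hence these bounds hold simultaneously w.h.p., and monotonicity gives (2.1) for real $x$.

For a large constant $K$, (1.1) gives $\mathbb P(x\le\log D\le x+K)\ge ce^{-(1+\alpha)x}$. Chernoff's bound and a union bound over the integers $x\le\kappa N-\sqrt N+1$ give (2.2). ∎

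From now on we condition on degrees that satisfy (2.1) and (2.2), and whose empirical distribution and mean converge to those of $D$. In particular, $2n\le L\le Cn$ and the largest degree is $o(n)$.

An *exposed subgraph* $H$ is a subgraph with at most $N$ vertices and at most $N$ edges, on whose presence we have conditioned. We may also condition on its weights. The other half-edges are then uniformly matched and have fresh weights. Any $j\le2N$ disjoint pairs of them are all edges with probability
$$(1+o(1))L^{-j}\le n^{-j}.\tag{2.3}$$

Let $J_\eta(b,b')$ be the least integer $J\ge1$ such that
$$b\alpha^{-i}+b'\alpha^{-j}\ge(1-\eta)N\quad\text{for all integers }i,j\ge0\text{ with }i+j=J-1.\tag{2.4}$$

**Proposition 2.2 (Lower bound).** *For $\eta\in(0,1)$ there is $b_0$ with the following property. Let $H$ be an exposed subgraph and $\mathcal U$ a set of at most $N$ vertices. Give each $u\in\mathcal U$ a budget $b_u$ with $\max(h(u),b_0)\le b_u\le\kappa N$. With probability at least*
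$$1-\sum_{u\in\mathcal U}e^{-\sqrt{b_u}}-o(1),$$
*the following holds for all distinct $u,w\in\mathcal U$ with $b_u\le\sqrt N$. Every path from $u$ to $w$ that uses no edge of $H$ has weight at least*
$$2m(N)-m(b_u)-m(b_w)-C,\tag{2.5}$$
*and also at least*
$$aJ_\eta(b_u,b_w)+2R(N)-R(b_u)-R(b_w)-\eta .\tag{2.6}$$

To prove this, consider a path $v_0,v_1,\dots$ whose edges have weights $q(Z_1),q(Z_2),\dots$. Starting from a large budget $B_0=b\ge h(v_0)$, define
$$B_j=\max\Big\{\alpha^{-1/2}B_{j-1},\ \alpha^{-1}\big(B_{j-1}-Z_j+B_{j-1}^{2/3}\big)\Big\}.\tag{2.7}$$
The budgets grow at least geometrically, and $B_j\le\alpha^{-1}(1+B_{j-1}^{-1/3})B_{j-1}$. Consequently, with $o_b(1)$ denoting a uniform error that vanishes as $b\to\infty$,
$$\sum_jB_j^{-1/3}=o_b(1),\qquad B_j\le(1+o_b(1))\,b\alpha^{-j}.\tag{2.8}$$
The path is *tame* if $Z_j\le2B_{j-1}$ and $h(v_j)\le B_j$ at every step.

**Lemma 2.3.** *In the setting of Proposition 2.2, the following two statements hold with the probability given there.*

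*(i) Every path outside $H$ that starts at some $u\in\mathcal U$ and has at most $N$ edges is tame for the budget $b_u$.*

*(ii) If such a path has $J$ edges and ends at $w\in\mathcal U\setminus\{u\}$, then $B_i+B'_j\ge N-2\sqrt N$ whenever $i+j=J-1$. Here $B'$ is computed along the reversed path, starting from $b_w$.*

*Proof.* Let $Z_1,Z_2,\dots$ be independent standard exponentials, and put
$$\Xi_i=\exp\big(B_{i-1}-\alpha B_i+\sqrt{B_i}\big)\mathbf 1\{Z_i\le2B_{i-1}\}.$$
Write $B=B_{i-1}$. By (2.7), the exponent is at most $Z_i-B^{2/3}+\sqrt{2B/\alpha}$. Since $\mathbb E[e^{Z_i};Z_i\le2B]=2B$, we get, for large $b_0$,
$$\mathbb E[\Xi_i\mid Z_1,\dots,Z_{i-1}]\le e^{-2\sqrt{B_{i-1}}}.\tag{2.9}$$
The budgets do not depend on the vertices of the path. Summing over the vertices with (2.1) therefore gives
$$M_j:=\sum_{v_1,\dots,v_j}d_u\prod_{i=1}^j\frac{d_{v_i}^2}n\;\mathbb E\big[e^{-B_j};\text{ tame}\big]\le d_ue^{-b_u}\,\mathbb E\prod_{i=1}^j\Xi_i\le1 .$$
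By (2.3), $M_j$ bounds the expected sum of $d_{v_j}e^{-B_j}$ over tame paths of length $j$ from $u$.

Tameness can first fail at step $j$ in two ways: either $Z_j>2B_{j-1}$, or $Z_j\le2B_{j-1}$ and $h(v_j)>B_j$. By (2.1) and (2.9), the expected number of such paths is at most
$$M_{j-1}\sup_{B\ge b_u\alpha^{-(j-1)/2}}\big(Ce^{-B}+e^{-2\sqrt B}\big).$$
The sum over $j$ is at most $e^{-\sqrt{b_u}}$. This proves (i).

For (ii), fix $u,w,i,j$. The edge joining the two tame pieces contributes the product of its endpoint degrees divided by $n$. The expected number of violating paths is thus at most $n^{-1}e^{N-2\sqrt N}M_iM'_j\le e^{-2\sqrt N}$, where $M'_j$ refers to $w$. There are at most $N^4$ choices of $u,w,i,j$. ∎

**Lemma 2.4.** *Let $\eta\in(0,1)$ and let $b$ be large. A tame path with $j$ edges has weight at least*
$$R(B_j)-R(b)+(1-\eta)aj+\eta\frac a\ell\log\frac{B_j}b-\eta .$$

*Proof.* Put
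$$\gamma_i=\ell-\log(B_i/B_{i-1})+B_{i-1}^{-1/3}.$$
If the first term attains the maximum in (2.7), then $\gamma_i\ge\ell/2$. If the second does, then $\gamma_i\ge Z_i/B_{i-1}$. Since $Z_i\le2B_{i-1}$, in both cases $Z_i/B_{i-1}\le C_0\gamma_i$, with $C_0=\max(1,4/\ell)$.

Fix $M>\max\{2/(1-\alpha),\,C_0/(\alpha\eta)\}$. Use (1.2) at $x=MB_{i-1}$, with $\theta=Z_i/x$. As $|\log(\alpha+\theta)|\ge\ell-\theta/\alpha$, we obtain
$$\begin{aligned}q(Z_i)&\ge\Phi(MB_{i-1})(\ell-\eta\gamma_i)\\&=\Phi(MB_{i-1})\Big(\log\frac{B_i}{B_{i-1}}+(1-\eta)\gamma_i-B_{i-1}^{-1/3}\Big)\\&\ge m(MB_i)-m(MB_{i-1})+(1-\eta)\frac a\ell\gamma_i-CB_{i-1}^{-1/3}.\end{aligned}$$
Now sum over $i\le j$. The claim follows from (2.8), the bound $\sum_i\gamma_i\ge j\ell-\log(B_j/b)$, and $R(MB_j)-R(Mb)\ge R(B_j)-R(b)-o_b(1)$. ∎

*Proof of Proposition 2.2.* Work on the event of Lemma 2.3, and take a path with $J$ edges from $u$ to $w$. Write $b=b_u$, $b'=b_w$, $J_\eta=J_\eta(b,b')$ and
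$$\Lambda=\ell^{-1}\big(\log(N/b)+\log(N/b')\big).$$
If $i+j\ge\Lambda$, one of the two terms in (2.4) is at least $N$. Hence $J_\eta\le\Lambda+2$. Also $J\ge J_\eta$. For $J\le N$ this follows from Lemma 2.3(ii) and (2.8), and for $J>N$ it is trivial.

Let $\beta=\alpha(1-\kappa)/4$. Let $i$ and $j$ be the first indices with $B_i\ge\beta N$ and $B'_j\ge\beta N$. We claim that they exist and that $i+j\le J-1$.

If $J>N$, this is clear from the geometric growth of the budgets. If $J\le N$, Lemma 2.3(ii) gives $B_{J-1}\ge(1-\kappa)N-2\sqrt N$, so $i\le J-1$. Since $b<\beta N$, we have $B_i\le2\beta N/\alpha\le N/2$. Using Lemma 2.3(ii) again, $B'_{J-1-i}\ge\beta N$. This proves the claim. By (2.8), it also gives $J\ge\Lambda-C$.

Apply Lemma 2.4, with a small $\eta'$, to the two end pieces. Bound each remaining weight below by $a$. Since $R(\beta N)=R(N)-o(1)$, the weight of the path is at least
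$$2R(N)-R(b)-R(b')+(1-\eta')aJ+\eta'a(\Lambda-C)-3\eta' .$$
Inserting $J\ge\Lambda-C$ gives (2.5). Inserting $J\ge J_\eta$ and $\Lambda\ge J_\eta-2$ gives (2.6), provided that $\eta'$ is small enough. ∎

## 3. Degree-dependent thinning

We now construct paths that match the lower bound. The first step is to choose the heights that they visit and the weight thresholds between these heights.

**Lemma 3.1 (Ladders).** *Let $\eta>0$, let $b$ be large, and let $y_0\ge b$. There are numbers $z_p>0$ such that the sequence*
$$y_p=\alpha y_{p-1}+z_p+y_{p-1}^{2/3},\tag{3.1}$$
*stopped at its first term below $b$, satisfies $y_p\le\frac{3+\alpha}4y_{p-1}$ and*
$$\sum_{p=i+1}^jq(z_p)\le m(y_i)-m(y_j)+\eta\qquad(i\le j).\tag{3.2}$$
*If $a>0$, then moreover*
$$\alpha^py_0\le y_p\le(1+\eta)\alpha^py_0 .\tag{3.3}$$

*Proof.* Given $y=y_{p-1}$, choose $\theta_p\in(0,1-\alpha)$ such that $z_p=\theta_py/2$ satisfies
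$$q(z_p)\le\big(\Phi(y/2)+1/y\big)\,|\log(\alpha+\theta_p)|.\tag{3.4}$$
Then $y_p/y=\alpha+\theta_p/2+y^{-1/3}\le(3+\alpha)/4$, and
$$\log(y/y_p)\ge|\log(\alpha+\theta_p)|-y^{-1/3}/\alpha .$$
Since $\Phi$ is non-increasing, $q(z_p)\le m(y/2)-m(y_p/2)+Cy^{-1/3}$. Summing and using Lemma 1.6(i) gives (3.2).

On the other hand, (1.2) gives
$$q(z_p)\ge\Phi(y)\,|\log(\alpha+\theta_p/2)|\ge\Phi(y)\big(|\log(\alpha+\theta_p)|+\theta_p/2\big).$$
If $a>0$, then $\Phi\ge a/\ell>0$, and comparison with (3.4) yields
$$\theta_p\le C\big(\Phi(y/2)-\Phi(y)+1/y\big).$$
The intervals $[y_{p-1}/2,y_{p-1}]$ have bounded overlap. Therefore
$$\sum_p\theta_p\le C\big(\Phi(b/2)-a/\ell+1/b\big)=o_b(1).$$
Multiplying the ratios $y_p/(\alpha y_{p-1})$ proves (3.3). ∎

We call $(y_p)$ a *ladder* and its terms *rungs*. Fix $s\in(1-\kappa,\kappa)$, and take two ladders $(y_p,z_p)$ and $(y'_p,z'_p)$ starting from
$$y_0=sN,\qquad y'_0=(1-s)N+2N^{2/3}.$$
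Let $y_K$ and $y'_{K'}$ be rungs with $K,K'\ge1$, and let $H$ be an exposed subgraph. Let $u\neq v$ be vertices with $h(u)\ge y_K$ and $h(v)\ge y'_{K'}$, each incident to at most one edge of $H$.

List the vertices outside $H\cup\{u,v\}$ by degree, and assign them alternately to two classes. For $p<K$, the layer $\Gamma_p$ consists of the vertices of the first class with height in $[y_p,y_p+\sqrt{y_p}]$. For $p<K'$, define $\Gamma'_p$ in the same way from the second class and $y'_p$. The layers are disjoint. By (2.2), a layer at rung $y$ has at least $\frac13ne^{-(1+\alpha)y-\sqrt y}$ vertices. Finally put $\Gamma_K=\{u\}$ and $\Gamma'_{K'}=\{v\}$.

At every vertex on a rung $y$, reserve $\lfloor e^y/3\rfloor$ incoming half-edges and as many outgoing ones, all distinct and not used by $H$.

**Definition 3.2 (Routes).** A *route* is a sequence of potential edges through
$$\Gamma_K,\dots,\Gamma_0,\Gamma'_0,\dots,\Gamma'_{K'},$$
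visiting one vertex per layer and pairing an outgoing half-edge with an incoming one at each step. The threshold $z_e$ of an edge is $z_p$ between $\Gamma_p$ and $\Gamma_{p-1}$, and $z'_p$ between $\Gamma'_{p-1}$ and $\Gamma'_p$. For the *top edge*, between $\Gamma_0$ and $\Gamma'_0$, it is $N^{2/3}$. The route is *open* if all its edges are present and satisfy $Z(e)\ge z_e$.

Each edge of an open route has weight at most $q(z_e)$. The next result finds an open route that also avoids an unlikely obstruction.

**Proposition 3.3 (Unobstructed routes).** *Let $\eta>0$, and let $b$ and then $n$ be large. Suppose that each route $\pi$ is assigned an event $S_\pi$ with $\mathbb P(S_\pi\mid\pi\text{ open})\le\eta$. Then, with probability at least $1-3\eta$, there is an open route $\pi$ for which $S_\pi$ does not occur.*

*Proof.* Let $X$ count the open routes. Routes have $O(\log N)$ edges, so by (2.3) each is open with probability $(1+o(1))\prod_ee^{-z_e}/L$.

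For the edge position $e$ between $\Gamma_p$ and $\Gamma_{p-1}$, put
$$G_e=|\Gamma_{p-1}|\,\lfloor e^{y_{p-1}}/3\rfloor\,\lfloor e^{y_p}/3\rfloor\,\frac{e^{-z_p}}L .$$
By (3.1),
$$G_e\ge c\exp\big(y_{p-1}^{2/3}-\sqrt{y_{p-1}}\big)\ge\exp\big(\sqrt{y_{p-1}}\big).$$
Define $G_e$ in the same way on the second ladder. For the top edge, omit the layer size, which gives $G_e\ge c\exp(N^{2/3})$.

Since the layers are disjoint, two routes can share an edge only in the same position. Sharing an edge fixes its two half-edges. Unless it is the top edge, it also fixes the vertex on its higher rung, and these vertices are distinct for distinct positions. Two routes that pair a half-edge differently cannot both be open. Summing over the set $\mathcal I$ of shared positions, we obtain
$$\mathbb EX^2\le(1+o(1))(\mathbb EX)^2\sum_{\mathcal I}\prod_{e\in\mathcal I}G_e^{-1}=(1+o(1))(\mathbb EX)^2\prod_e(1+G_e^{-1}).$$
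The last product is $1+o_b(1)+o(1)$. By Chebyshev's inequality, $X>\mathbb EX/2$ with probability at least $1-\eta$.

The number of open routes for which $S_\pi$ occurs has mean at most $\eta\,\mathbb EX$. It is therefore below $\mathbb EX/2$ with probability at least $1-2\eta$. ∎

The obstruction of interest is interception by another colour.

**Lemma 3.4 (Interception).** *Let $v_0=u_i,v_1,\dots,v_r$ be a path, and let $t_p$ be its $Y_i$-weight up to $v_p$. Suppose that not all its vertices receive colour $i$. Then, for some $j\ne i$ and some $p$, there is a path from $u_j$ to $v_p$ that has $Y_j$-weight at most $t_p$, consists of vertices of colour $j$, and shares no edge with the given path.*

*Proof.* Let $v_l$ be the first vertex that does not have colour $i$ by time $t_l$. It receives a colour $j\neq i$ by that time. Follow the path along which this colour arrived, up to its first vertex $v_p$ on the given path. Then $p\ge l$, and the weight of this piece is at most $t_l\le t_p$. ∎

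## 4. Coexistence and domination

In this section we combine Propositions 2.2 and 3.3. Fix an integer $d_*$ with $\mathbb P(D=d_*)>0$.

### 4.1. Proof of Theorem 1.3

Put $g_i=c_i-R_i$. Each $g_i$ is non-increasing, and (1.3) reads
$$\delta\le g_j(x)-g_i(x)\le a-\delta\qquad(i<j,\ x\text{ large}).\tag{4.1}$$

**Step 1: the constants.** Fix $1-\kappa<s_1<\dots<s_k<\kappa$. Since $1-\kappa=\alpha\kappa$, we can choose $0<\eta<\min\{\delta/8,\,1/(16k)\}$ so small that, for all $i,j$,
$$(1+2\eta)\alpha s_j+\kappa<1-\eta,\qquad \frac{1-s_j-3\eta}{(1+3\eta)(1-s_i)}>\begin{cases}\alpha,&j>i,\\1,&j<i.\end{cases}\tag{4.2}$$
By continuity, the support of $F_i$ contains a point $a'_i\in(a,a+\eta/2)$. Choose an integer $r$ with $r(a'_i-a)\ge a+1$ for all $i$.

Finally, choose $b$ large in terms of all these constants. In particular, (4.1) and the bounds $R_i(2x/\alpha)-R_i(x)\le\eta$ are to hold for $x\ge\alpha b$.

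**Step 2: the starting heights and delays.** Let $K^*$ be the largest integer with $\alpha^{K^*}(1-\kappa)N\ge b$. For $K\le K^*$, define
$$f_i(K)=aK+2R_i(N)-R_i(\alpha^Ks_iN)-c_i .$$
The increments of $f_i$ lie in $[a,a+1]$. Put $T=ra+\min_if_i(K^*)$, and let $K_i\le K^*$ be maximal with $ra+f_i(K_i)\le T$. Set
$$t_i=T-f_i(K_i)\in[ra,\,ra+a+1],\qquad b_i=\alpha^{K_i}s_iN .$$
By (4.1), the differences $f_i(K^*)-f_j(K^*)$ are bounded in $n$. Hence so is $K^*-K_i$, and $b\le b_i\le C$. By construction,
$$t_i+aK_i+2R_i(N)-R_i(b_i)=T+c_i .\tag{4.3}$$

**Step 3: the neighbourhoods of the sources.** Explore $r$ generations from each source. Let $\mathcal A$ be the event that this produces disjoint trees $\mathcal T_1,\dots,\mathcal T_k$ with the following properties:

* One leaf $\hat u_i$ of $\mathcal T_i$ has height in $[(1+\eta)b_i,(1+2\eta)b_i]$, and all other vertices of $\mathcal T_i$ have degree $d_*$ in the graph.
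* Every path from $u_i$ to a leaf of $\mathcal T_i$ has $Y_i$-weight within $\eta$ of $t_i$.

The first requirement concerns boundedly many pairings, each of which has probability bounded below, by (2.2) and the choice of $d_*$.

For the second, choose $l\in\{0,\dots,r\}$ with $|ra+l(a'_i-a)-t_i|\le\eta/2$. Require the weights in $l$ generations to be within $\eta/(2r)$ of $a'_i$, and those in the other generations to be within $\eta/(2r)$ of $a$. There are finitely many possible requirements of this form, each of positive probability. Thus $\liminf_n\mathbb P(\mathcal A)>0$. From now on we condition on trees that realize $\mathcal A$.

All tree vertices are coloured by time $ra+a+2$. If one receives the colour of another tree, then leaves of two different trees are joined by a path outside the trees with bounded $Y_j$-weight, for some $j$. Since $m_j(N)\to\infty$, (2.5) shows that this has probability at most $\eta$. So, with probability at least $1-\eta$,
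$$\text{every vertex of }\mathcal T_j\text{ receives colour }j,\text{ for every }j.\tag{4.4}$$

**Step 4: routes for colour $i$.** Take the two ladders for $F_i$ with $s=s_i$. Stop the first at $K=K_i$, so that $h(\hat u_i)\ge y_K$ by (3.3). Run the second to its last rung $y'_{K'}\in[\alpha b,b)$.

Let $V_i$ be the set of vertices outside the trees with height in $[y'_{K'},\,y'_{K'}+(y'_{K'})^{1/2}]$. By (2.2), $|V_i|\ge2\varepsilon n$ for some $\varepsilon>0$ that depends only on $b$ and $\alpha$.

Fix $v\in V_i$, and consider an open route from $\hat u_i$ to $v$, preceded by the tree path from $u_i$. Give each route vertex $w\ne\hat u_i$ on a rung $y$ the budget $b_w=y+\sqrt y\le\kappa N$. By (3.2), (3.3) and (4.3), the $Y_i$-weight up to a vertex of the first ladder is at most
$$t_i+aK_i+R_i(N)-R_i(b_i)+2\eta=T+g_i(N)+2\eta .\tag{4.5}$$
The top edge has weight at most $a+\eta$. Descending to $\Gamma'_p$ costs at most $ap+R_i(N)-R_i(y'_p)+\eta$. Hence the weight up to $w\in\Gamma'_p$ is at most
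$$T+a(p+1)+g_i(b_w)+5\eta .\tag{4.6}$$
For such $w$, (3.3) also gives
$$b_w\le(1+3\eta)\alpha^p(1-s_i)N .\tag{4.7}$$

**Step 5: the other colours arrive later.** Condition on the route $\pi$ being open, and let $H$ consist of the trees and $\pi$. For each $j\ne i$, apply Proposition 2.2 to $F_j$, giving the leaves of $\mathcal T_j$ the budget $(1+2\eta)b_j$. Let $S_\pi$ be the event that one of these applications fails. The number of leaves does not depend on $b$, and the rungs grow geometrically from $\alpha b$. Hence $\mathbb P(S_\pi\mid\pi\text{ open})\le\eta$.

Assume (4.4), and suppose that $S_\pi$ does not occur. An intercepting path of colour $j$, as in Lemma 3.4, avoids the other trees and ends at a route vertex $w\neq\hat u_i$. It first crosses $\mathcal T_j$. After its last vertex in $\mathcal T_j$, which is a leaf, it uses no edge of $H$. Put $J=J_\eta((1+2\eta)b_j,b_w)$. By (2.6) and (4.3), its weight is at least
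$$T+a(J-K_j)+g_j(b_w)-3\eta .\tag{4.8}$$

We have $J\ge K_j+1$. Otherwise (2.4), with the indices $(J-1,0)$, would contradict the first inequality in (4.2). By (4.1), the bound (4.8) is therefore at least
$$T+a+g_j(N)-3\eta\ge T+g_i(N)+\delta-3\eta .$$
This exceeds (4.5), so $w$ is not on the first ladder.

Now let $w\in\Gamma'_p$. Use (2.4) with the indices $(K_j,\,J-1-K_j)$. Together with (4.7), this gives
$$\alpha^{\,p+1-(J-K_j)}\ge\frac{1-s_j-3\eta}{(1+3\eta)(1-s_i)} .$$
By (4.2) and (4.1), there are two cases:

* If $j>i$, then $J-K_j\ge p+1$ and $g_j(b_w)\ge g_i(b_w)+\delta$.
* If $j<i$, then $J-K_j\ge p+2$ and $a+g_j(b_w)\ge g_i(b_w)+\delta$.

In both cases (4.8) exceeds (4.6), because $\delta>8\eta$. No interception is possible, and $v$ receives colour $i$.

**Step 6: conclusion.** By Proposition 3.3 and (4.4), each $v\in V_i$ fails to receive colour $i$ with conditional probability at most $4\eta$. By Markov's inequality, with conditional probability at least $1-8k\eta>1/2$, every colour $i$ takes at least half of $V_i$. Thus
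$$\mathbb P\big(\min_i|\mathcal C_i|\ge\varepsilon n\big)\ge\mathbb P(\mathcal A)/2 .\qquad∎$$

### 4.2. Proof of Theorem 1.4

For (a), put $r=0$ and $\mathcal T=\{u_2\}$. For (b), let $r$ be a large constant, and let $\mu>0$ be a median of $F_2$. Condition on the first $r$ generations from $u_2$ forming a tree $\mathcal T$ of vertices of degree $d_*$, with all $Y_2$-weights at least $\mu$. This event has probability bounded away from zero.

Fix $\eta>0$ and a large $b$, and let $v$ be a uniform vertex. From each of $u_1$ and $v$, follow a path by pairing one free half-edge at a time, until a vertex of height at least $b$ is reached. The degrees are at least 2, and each step succeeds with probability bounded below.

Hence there is a constant $\tilde b\ge b$, independent of $r$, such that the following holds with probability at least $1-\eta$ for large $n$. The two paths are disjoint from each other and from $\mathcal T$. Their total number of vertices, their total $Y_1$-weight, the heights of their vertices, and $h(u_2)$ are all at most $\tilde b$. Condition on such paths.

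Join their far ends by routes for $F_1$, with $s=1/2$ and both ladders run to their last rung. Give the vertices of the two short paths the budget $\tilde b$, and any other route vertex on a rung $y$ the budget $y+\sqrt y$. An open route yields a path from $u_1$ to $v$. By (3.2), its weight up to any vertex $w$ is at most
$$2m_1(N)-m_1(b_w)+C,\tag{4.9}$$
where $C$ does not depend on $r$.

Give the leaves of $\mathcal T$ the budget $\max(\tilde b,r^3)$. When $r=0$, the only leaf is $u_2$. Apply Proposition 2.2 to $F_2$, with $H$ the union of $\mathcal T$ and the path from $u_1$ to $v$. There are at most $d_*^r$ leaves, so the failure probability is at most $\eta$ if $b$ is large. Outside the failure event, a path that intercepts at $w$ has weight at least
$$r\mu+2m_2(N)-m_2(b_w)-C\log(r+2),\tag{4.10}$$
because $m_2(x)\le C\log x$. The difference between (4.10) and (4.9) is at least
$$r\mu-C\log(r+2)+2\Delta(N)-\Delta(b_w).$$
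In case (a), this tends to infinity uniformly in $w$. In case (b), it is positive if $r$ is large.

By Proposition 3.3 and Lemma 3.4, $v$ receives colour 1 with probability at least $1-4\eta$. Since $\eta$ is arbitrary, this proves (a). In case (b), the same bound holds conditionally on $\mathcal T$. Markov's inequality with $\eta<\varepsilon/8$, together with symmetry between the colours, completes the proof. ∎

## 5. Arbitrarily small weights

This section proves Theorem 1.5, so $q_1$ and $q_2$ tend to zero.

An edge can transmit only from the endpoint that is coloured first, and only one of its weights is then used. The law of the colouring is therefore unchanged if each *half-edge* $f$ carries independent uniform variables $U_1(f),U_2(f)$, and colour $i$ needs time $F_i^{-1}(U_i(f))$ to leave along $f$. We call this time the *clock* of $f$.

We reveal the graph as the colours spread. When a vertex is coloured, its unpaired half-edges are *activated* and their clocks are revealed. When a clock rings and its half-edge is still unpaired, we pair it with a uniform other unpaired half-edge.

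Let $A_i(t)$ be the number of half-edges activated with colour $i$ by time $t$. Let $\sigma(x)\le\infty$ be the time of pairing number $\lceil ne^{-x}\rceil$. Whenever $\sigma(x)<\infty$,
$$\max_iA_i(\sigma(x))\ge ne^{-x}/2 .\tag{5.1}$$
All parameters below are fixed before $n\to\infty$.

**Lemma 5.1 (Growth).** *Let $c_0=(1-\alpha)/8$. There is $C_1$ such that the following statements hold for all large $x$.*

*(i) Let $X\ge x$. With probability at least $1-e^{-x/5}-o(1)$, for $i=1,2$ and all $t$,*
$$A_i(t)\ge ne^{-X}/2\quad\Longrightarrow\quad\sigma(x)\le t+C_1\frac Xx\,q_i(c_0x).$$

*(ii) Let $\varepsilon,\eta>0$. There is $T$ such that, with probability at least $1-e^{-x/5}-\eta-o(1)$, either $\sigma(x)=\infty$ or at most $\varepsilon n$ vertices are uncoloured at time $\sigma(x)+T$.*

*Proof.* Let $\mathcal H$ be the set of vertices with height in $[x/2,\,x/2+\sqrt{x/2}]$. Up to time $\sigma(x)$, each pairing colours a given vertex of $\mathcal H$ with probability at most $e^{x/2+\sqrt x}/n$. By Markov's inequality, with probability at least $1-e^{-x/5}$, at least half of $\mathcal H$ stays uncoloured up to time $\sigma(x)$.

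As long as half of $\mathcal H$ is uncoloured, (2.2) shows that each pairing colours a vertex of $\mathcal H$ with conditional probability at least
$$p=e^{-\alpha x/2-2\sqrt x}.$$
Such a pairing activates at least $e^{x/2}-1$ half-edges. We compare these successes with independent Bernoulli trials.

For (i), fix $\rho>0$. The clocks of colour $i$, in order of activation, are i.i.d. Hence w.h.p. at least $r=\lfloor\rho ne^{-c_0x}/2\rfloor$ of the first $\rho n$ clocks are at most $q_i(c_0x)$. Mark the first $r$ half-edges with such a clock.

Up to time $\sigma(x)$, a pairing selects a marked half-edge as its partner with conditional probability at most $r/n$. So w.h.p. at most $r/2$ marked half-edges are used as partners. Consequently, if $A_i(t)\ge\rho n$ and $\sigma(x)>t+q_i(c_0x)$, colour $i$ has initiated at least $r/2$ pairings by time $t+q_i(c_0x)$. The Bernoulli comparison then gives, w.h.p.,
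$$A_i\big(t+q_i(c_0x)\big)\ge\frac{pr}4\big(e^{x/2}-1\big)\ge\rho ne^{c_0x}.$$
Apply this with $\rho=e^{-X+jc_0x}/2$ for $j=0,1,\dots$. Since $A_i\le L\le Cn$, the time $\sigma(x)$ is reached within $C_1X/x$ rounds.

For (ii), the same comparison shows that at least $4ne^{-x}$ half-edges have been activated by time $\sigma(x)$. At least $ne^{-x}$ of them are still unpaired. By the law of large numbers, if $T_0$ is large, then w.h.p. at most a fraction $\varepsilon\eta/3$ of these have a clock exceeding $T_0$.

Condition on the history up to $\sigma(x)$. From an uncoloured vertex $v$, follow a path by pairing one half-edge at a time. Each step meets an activated half-edge with probability at least $ce^{-x}$, and the half-edge that is met is uniform among the unpaired activated ones. A step returns to the path with probability $o(1)$. The other clocks along the path are fresh, and each vertex of the path offers its colour to the next within the larger of the two relevant clocks.

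Thus, for large $T$, the vertex $v$ is uncoloured at time $\sigma(x)+T$ with probability at most $\varepsilon\eta$. Markov's inequality completes the proof. ∎

**Lemma 5.2 (Blocking).** *Let $\varepsilon\in(0,1/2)$ and $\eta>0$. There are a constant $C_2$ and arbitrarily large $x$ such that, with $X_i=C_2x/q_i(4x)$, the following holds with probability at least $1-\eta-o(1)$. For $i=1,2$,*
$$|\mathcal C_i|\ge2\varepsilon n\quad\Longrightarrow\quad\sigma(x)<\infty\ \text{ and }\ A_i(\sigma(x))\ge ne^{-X_i}.$$

*Proof.* Take $x_0$ large, and put $x_j=2^jx_0$ and $S_j=\sigma(x_j)$ for $0\le j\le K$. We prove the claim for $x=x_K$, with $K$ arbitrary. If $|\mathcal C_i|\ge2\varepsilon n$, all the $S_j$ are finite. Let $\zeta\geq S_0$ be the first time at which at most $\varepsilon n$ vertices are uncoloured.

By (5.1) and Lemma 5.1, there is $T\ge1$, independent of $K$, such that
$$S_{j-1}\le S_j+T\quad(1\le j\le K),\qquad\zeta\le S_0+T,\tag{5.2}$$
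except with probability $\eta/2+o(1)$.

A vertex $v$ is still uncoloured after $r$ pairings with probability at most $e^{-rd_v/L}$. Hence
$$\mathbb E\Big[\sum_{v\text{ uncoloured at }S_j}d_v^2;\ S_j<\infty\Big]\le Cne^{x_j}.$$
So this sum is at most $ne^{2x_j}$, except with probability $Ce^{-x_j}$. Condition on a history up to $S_j$ for which this bound holds. Every pairing in $(S_j,\zeta]$ has at least $\varepsilon n$ possible partners. It therefore activates at most $\nu=e^{3x_j}$ half-edges in conditional expectation. With $\beta=4x_j/q_i(4x_j)$,
$$\mathbb Ee^{-\beta Y_i}\le\mathbb P\big(Y_i<q_i(4x_j)\big)+e^{-4x_j}\le2e^{-4x_j}\le\frac1{2\nu}.$$

Let generation 0 consist of the half-edges activated with colour $i$ by time $S_j$. Let generation $g+1$ consist of those activated in $(S_j,\zeta]$ by pairings that generation $g$ initiates. For $g\ge1$, let $W_g$ be the sum of $e^{-\beta(t-S_j)}$ over the activation times $t$ of generation $g$. Then
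$$\mathbb EW_1\le\nu A_i(S_j),\qquad\mathbb EW_{g+1}\le\nu\,\mathbb Ee^{-\beta Y_i}\,\mathbb EW_g\le\tfrac12\mathbb EW_g .$$
It follows that $\mathbb EA_i((S_j+T)\wedge\zeta)\le3\nu e^{\beta T}A_i(S_j)$. We may assume that $q_i(4x_0)\le1$. By Markov's inequality, except with probability $e^{-x_j}$,
$$A_i\big((S_j+T)\wedge\zeta\big)\le A_i(S_j)\exp\big(9Tx_j/q_i(4x_j)\big).$$

These exceptional probabilities sum to at most $\eta/2$ if $x_0$ is large. Multiplying over $j$ and using (5.2), we get
$$A_i(\zeta)\le A_i(\sigma(x))\exp\big(18Tx/q_i(4x)\big).$$
Finally, $|\mathcal C_i|\ge2\varepsilon n$ implies $A_i(\zeta)\ge\varepsilon n$. So $C_2=19T$ suffices. ∎

**Lemma 5.3 (No near-ties).** *For every $\eta>0$ there is $\delta>0$ such that, for all fixed $X_1,X_2$, the times $\vartheta_i=\inf\{t:A_i(t)\ge ne^{-X_i}\}$ satisfy*
$$\limsup_n\mathbb P\big(\vartheta_1,\vartheta_2<\infty,\ |\vartheta_1-\vartheta_2|\le\delta/3\big)\le2\eta .$$

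*Proof.* Consider two systems $\mathcal S$ and $\mathcal S'$ on the same graph. They have the same clocks, except that those at $u_2$ are larger by at least $\delta$ in $\mathcal S'$. We claim:

1. A vertex that receives colour 1 at time $t$ in $\mathcal S$ has colour 1 by time $t$ in $\mathcal S'$.
2. A vertex other than $u_2$ that receives colour 2 at time $t$ in $\mathcal S'$ has colour 2 by time $t-\delta$ in $\mathcal S$.

Take a violation with minimal $t$, at a vertex $v$. Suppose that it violates statement 2. The vertex that coloured $v$ in $\mathcal S'$ is either $u_2$ or satisfies statement 2. So $v$ is coloured by time $t-\delta$ in $\mathcal S$, necessarily with colour 1. This is an earlier violation of statement 1, which is impossible. If instead $v$ violates statement 1, the same reasoning gives a violation of statement 2 at a time at most $t$, which we have just excluded.

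For large $n$ we have $d_{u_2}<ne^{-X_2}$. The claim then gives $\vartheta'_1\le\vartheta_1$ and $\vartheta'_2\ge\vartheta_2+\delta$. Hence the event $E$ in the lemma cannot hold in both systems.

Let $l=\lceil1/\eta\rceil$ and $\gamma=\eta/(2l\,\mathbb ED)$. Since $F_2$ is uniformly continuous, there is $\delta>0$ with $F_2^{-1}(y+\gamma)\ge F_2^{-1}(y)+\delta$ for $0<y<1-\gamma$. For $j=0,\dots,l-1$, form a system by adding $j\gamma$, modulo 1, to $U_2(f)$ for every half-edge $f$ of $u_2$.

All $l$ systems have the original law. With probability at least $1-\eta$, none of the sums reaches 1, and then $E$ holds in at most one system. Thus $l\,\mathbb P(E)\le1+l\eta$. ∎

*Proof of Theorem 1.5.* Fix $\varepsilon\in(0,1/2)$ and $\eta>0$. Take $\delta$ from Lemma 5.3 and $C_2$ from Lemma 5.2. Choose $M\ge4/c_0$ with $C_1C_2/M\le\delta/6$. Then choose $x$ as in Lemma 5.2, so large that
$$X_i\ge Mx,\qquad C_1M\max_iq_i(c_0x)\le\delta/6,\qquad 2e^{-x/5}\le\eta .$$

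We apply Lemma 5.1(i) twice. First, with $(Mx,X_i)$ in place of $(x,X)$, it gives
$$\sigma(Mx)\le\vartheta_i+\frac{C_1C_2}M\cdot\frac{q_i(c_0Mx)}{q_i(4x)}\le\vartheta_i+\frac\delta6\qquad(i=1,2).$$
Second, with $X=Mx$ and (5.1), it gives $\sigma(x)\le\sigma(Mx)+\delta/6$. These bounds hold together with probability at least $1-\eta-o(1)$.

If both colours take at least $2\varepsilon n$ vertices, Lemma 5.2 gives $\vartheta_1,\vartheta_2\le\sigma(x)<\infty$, except with probability $\eta+o(1)$. Both times then lie in $[\sigma(x)-\delta/3,\,\sigma(x)]$. By Lemma 5.3,
$$\limsup_n\mathbb P\big(\min_i|\mathcal C_i|\ge2\varepsilon n\big)\le4\eta .$$
Since $\eta$ and $\varepsilon$ are arbitrary, the theorem follows. ∎
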